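\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\IP{{\mathbb P}}
\def\IE{{\mathbb E}}
\def\IT{{\mathbb T}}
\def\IZ{{\mathbb Z}}
\def\cI{{\cal I}}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\ov{\overline}
\def\capa{{\rm cap}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE DOMINATION OF RANDOM WALK ON A DISCRETE CYLINDER BY RANDOM INTERLACEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Sznitman states that the trace of simple random walk on $(\IZ/N\IZ)^d\times\IZ$, $d\ge2$, in a box of size $N^{1-\ve}$, after a suitable number of vertical excursions, can be coupled so as to lie inside a random interlacement, up to an event of probability $O(N^{-3d})$. We give a short proof. The walk is cut into pieces, each of which, whatever its starting point, is stochastically dominated by an interlacement of very small level, and these levels are added up. The only estimate needed on the cylinder is an elementary upper bound on a Green function. The resulting error is stretched exponential, and a brief additional argument removes it altogether.
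\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article gives a new proof of the main theorem of Sznitman's paper \cite{Szni09}, which compares simple random walk on a discrete cylinder with the random interlacements of \cite{Szni10}. That theorem was the key to the lower bound of order $N^{2d}$ obtained in \cite{Szni09} for the time the walk needs to disconnect the cylinder.

\medskip
Let us describe the setting. Given $d\ge2$ and a large integer $N$, we set
\begin{equation}\label{0.1}
E=\IT\times\IZ,\qquad \IT=(\IZ/N\IZ)^d,\qquad h_N=[N(2+(\log N)^2)],
\end{equation}
and let $P$ be the law of simple random walk $X$ on $E$ with $X_0$ uniform on $\IT\times\{0\}$. Time is measured in excursions. An excursion around height $z$ begins when the height of the walk is within distance $N$ of $z$, and ends when it is at distance $h_N$ from $z$. We write $D^z_k$ for the end of the $k$-th excursion. Let $\alpha>0$, $K=[\alpha N^d/h_N]$, and let $A$ be the box of radius $N^{1-\ve}$ around the origin. Theorem 1.1 of \cite{Szni09} asserts that if $v>(d+1)\alpha$ and $N$ is large, then for each $x=(y,z)\in E$ the walk can be coupled with the interlacement $\cI^v\subseteq\IZ^{d+1}$ in such a way that
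\begin{equation}\label{0.2}
(X_{[0,D^z_K]}-x)\cap A\subseteq \cI^v\cap A
\end{equation}
fails with probability at most $cN^{-3d}$. We prove this in Theorem \ref{theo1.1} with the smaller error $e^{-K}$. In Remark \ref{rem4.2} we deduce that (\ref{0.2}) can in fact be made to hold almost surely.

\medskip
Here is the idea of the proof. Since $h_N$ is much larger than $N$, the Green function of the slab $\IT\times(-h_N,h_N)$, between any two points at distance of order $N$, is at most about $\beta=(d+1)h_N/N^d$. By time reversal, a walk starting at {\it any} point at distance of order $N$ from $A$ enters $A$ at a given site $a$, before the current excursion ends, with probability at most about $\beta\,e_A(a)$, where $e_A$ is the equilibrium measure of $A$ in $\IZ^{d+1}$. Because $\beta\,\capa(A)$ tends to zero, $\beta\,e_A(a)$ is also about the probability that exactly one trajectory of $\cI^\beta$ enters $A$, and does so at $a$. We therefore cut the walk into ``legs''. A leg stops when the excursion ends, or when the walk has visited $A$ and moved away to distance $N/4$. Given the past, each leg is dominated by an interlacement of level about $\beta$, so that $n$ legs are dominated by an interlacement of level about $n\beta$. Few legs visit $A$, so hardly more than $K$ legs are needed to complete $K$ excursions. Finally, $K\beta$ is about $(d+1)\alpha$.

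\medskip
The proof in \cite{Szni09} goes through five successive couplings. They make the starting points of the excursions uniform, pass to independent excursions by means of large deviations for a pair empirical measure, Poissonize, truncate with the help of the Harnack inequality and of a decomposition according to the number of returns to $A$, and compare intensities. As our entrance bound holds for every starting point, the excursions never have to be made independent, and a return to $A$ is treated in the same way as a first visit. From the literature we only use the textbook facts (\ref{1.3}), (\ref{1.4}), the description (\ref{1.5}) of random interlacements, and Strassen's theorem (\ref{1.7}).

\medskip
The article is organized as follows. Section 1 fixes notation, states the theorem and lists the steps of its proof. Section 2 bounds the entrance distribution. Section 3 defines the legs and dominates their trace. Section 4 counts the legs and concludes.

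\medskip
The letter $c$ stands for a positive constant which depends only on $d$ and may vary from one occurrence to the next, whereas $c_0$ is fixed. Any further dependence is displayed, as in $c(\ve)$.

\medskip
We close with some references and credits. The scheme of \cite{Szni09} was adapted to the torus by Teixeira and Windisch \cite{TeixWind11}. On the cylinder it was refined by Belius \cite{Beli11}, who obtained two-sided couplings in several boxes, and by Li, Liu and Wang \cite{LiLiuWang24}, who obtained much smaller errors and identified the limit law of the disconnection time. A second route to such couplings is the soft local time method of Popov and Teixeira \cite{PopoTeix15}, applied to the torus in \cite{CernTeix16} and \cite{PrevRodrSous23}. It also starts from pointwise information on entrance distributions, and then calls for concentration estimates on soft local times and on the numbers of excursions in both models. Here nothing is counted on the interlacement side, and a union bound suffices on the side of the walk. These works also give inclusions in the opposite direction, or in larger boxes, which we do not address. A pointwise comparison of entrance kernels also drives Li's recent short proof \cite{Li26} of a different result, the lower bound on the probability of disconnection by a walk on the lattice.

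Several of our ingredients have earlier sources. Paying for truncation by a small increase of the level is the sprinkling idea of \cite{Szni10}. The truncation at distance $N/4$, the use of Strassen's theorem, and the device of producing the initial distribution by waiting for a walk to hit the right height are taken from \cite{Szni09}. Proposition \ref{prop2.2} is a pointwise, one-sided counterpart of the identity in Lemma 1.1 of \cite{Szni09b}, which concerns a uniformly distributed starting point. A bound like Lemma \ref{lem2.1}, without the sharp leading constant that we need, appears in Section 1 of \cite{Beli11}.

\section{Notation and statement of the main result}

In this section we set up notation, state the classical results on which we rely, and formulate the theorem.

\medskip
We write $[a]$ for the integer part of $a$. In $E$ or $\IZ^{d+1}$, $|\cdot|_\infty$ is the $\ell^\infty$-distance, $B(x,r)$ is the corresponding closed ball, and $\partial U$ is the set of points outside $U$ having a neighbor in $U$. The laws of simple random walk started at $x$ are $P_x$ on $E$ and $P^{\IZ^{d+1}}_x$ on $\IZ^{d+1}$, with expectations $E_x$ and $E_x^{\IZ^{d+1}}$. For a measure $\rho$ we set $P_\rho=\sum_x\rho(x)P_x$, and likewise on $\IZ^{d+1}$. The uniform law on $\IT\times\{z\}$ is $q_z$, so that $P=P_{q_0}$. We denote by $Z_n$ the height of $X_n$, by $X_{[s,t]}$ the set of sites visited between times $s$ and $t$, and by $\theta_n$ the time shift. We put
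\[
H_U=\inf\{n\ge0;\,X_n\in U\},\quad \wt H_U=\inf\{n\ge1;\,X_n\in U\},\quad T_U=\inf\{n\ge0;\,X_n\notin U\}.
\]
For $z\in\IZ$ we let $D^z_0=0$ and, for $k\ge1$,
\begin{equation}\label{1.1}
R^z_k=\inf\{n\ge D^z_{k-1};\,|Z_n-z|\le N\},\qquad D^z_k=\inf\{n\ge R^z_k;\,|Z_n-z|\ge h_N\}.
\end{equation}
These times are a.s.\ finite, and we omit the superscript when $z=0$. Given $0<\ve<1$, we work with the sets
\begin{equation}\label{1.2}
\begin{gathered}
A=B(0,N^{1-\ve}),\qquad C=B(0,N/8),\qquad \wt C=B(0,N/4),\\
B=\IT\times[-N,N],\qquad \wt B=\IT\times(-h_N,h_N).
\end{gathered}
\end{equation}
We always assume that $N\ge40$ and $N^{1-\ve}\le N/16$. Then $A\subseteq C\subseteq\wt C\subseteq B\subseteq\wt B$. We identify $\wt C\cup\partial\wt C$ with a subset of $\IZ^{d+1}$, and the two walks, started in $\wt C$ and stopped at $T_{\wt C}$, have the same law.

\medskip
Let $g_{\wt B}(x,x')=\sum_{n\ge0}P_x[X_n=x',\,n<T_{\wt B}]$, and let $g$ be the Green function of the walk on $\IZ^{d+1}$. The equilibrium measure of $A$ is $e_A(a)=P_a^{\IZ^{d+1}}[\wt H_A=\infty]$, $a\in A$, and its total mass is $\capa(A)$. Decomposing according to the last visit to $A$ gives
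\begin{equation}\label{1.3}
P_x^{\IZ^{d+1}}[H_A<\infty]=\sum_{a\in A}g(x,a)\,e_A(a),\qquad x\in\IZ^{d+1}.
\end{equation}
By Theorem 1.5.4, p.~31, and (2.16), p.~53, of \cite{Lawl91},
\begin{equation}\label{1.4}
g(x,x')\le c\,|x-x'|_\infty^{1-d}\quad\mbox{for }x\ne x',\qquad \capa(A)\le c\,N^{(1-\ve)(d-1)}.
\end{equation}

Random interlacements are given by a Poisson point measure $\omega$, with law $\IP$ and expectation $\IE$, of doubly infinite trajectories in $\IZ^{d+1}$ modulo time shift, each carrying a label in $[0,\infty)$. The set $\cI^u=\cI^u(\omega)$ is the union of the ranges of the trajectories with label at most $u$. All we need from the construction, see Section 1 of \cite{Szni10}, is that
\begin{equation}\label{1.5}
\begin{array}{l}
\mbox{the trajectories meeting $A$, followed from their first entrance in $A$,}\\
\mbox{form with their labels a Poisson process of intensity $P^{\IZ^{d+1}}_{e_A}(dw)\,du$.}
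\end{array}
\end{equation}
In particular,
\begin{equation}\label{1.6}
\mbox{$\cI^{u+u'}\cap A$ has the law of the union of independent copies of $\cI^u\cap A$, $\cI^{u'}\cap A$.}
\end{equation}

A random subset $V$ of $A$ is {\it dominated} by another one, $V'$, if the expectation of $f(V)$ is at most that of $f(V')$ for each real function $f$ on the subsets of $A$ which is increasing (in the weak sense) for inclusion. Strassen's theorem, see \cite{Stra65} or Theorem 2.4, p.~72, of \cite{Ligg85}, says that
\begin{equation}\label{1.7}
\mbox{if $V$ is dominated by $V'$, they can be coupled so that $V\subseteq V'$ a.s.}
\end{equation}

The following statement contains Theorem 1.1 of \cite{Szni09}.

\begin{theorem}\label{theo1.1} $(d\ge2,\ \alpha>0,\ v>(d+1)\alpha,\ 0<\ve<1)$

\medskip
Let $K=[\alpha N^d/h_N]$. If $N\ge c(\alpha,v,\ve)$, then for every $x=(y,z)\in E$ there is a coupling $Q$ of $X$ under $P$ with $\omega$ under $\IP$ such that
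\begin{equation}\label{1.8}
Q\big[(X_{[0,D^z_K]}-x)\cap A\subseteq\cI^v(\omega)\cap A\big]\ge1-e^{-K}\ge1-N^{-3d}.
\end{equation}
\end{theorem}

The last inequality holds for large $N$ because $K\sim\alpha N^{d-1}(\log N)^{-2}$ and $d\ge2$. The proof of the first one has three steps.
\begin{itemize}
\item[a)] From any point outside $\wt C$, the entrance distribution in $A$ before time $D_1$ is at most $\beta_N\,e_A$, where $\beta_N\sim(d+1)h_N/N^d$ (Proposition \ref{prop2.2}).
\item[b)] If $u$ is slightly larger than $\beta_N$, the trace on $A$ of the first $n$ legs of the walk is dominated by $\cI^{nu}\cap A$ (Proposition \ref{prop3.1}).
\item[c)] If $n$ is slightly larger than $K$, then $n$ legs cover the $K$ excursions in (\ref{1.8}), except with probability $e^{-K}$ (Lemma \ref{lem4.1}).
\end{itemize}

\section{The entrance distribution}

This section carries out step a). We first bound the Green function of the slab. The constant in front of the leading term matters, since it produces the threshold $(d+1)\alpha$.

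\begin{lemma}\label{lem2.1}
If $x,x'\in\wt B$ and $|x-x'|_\infty\ge N/10$, then
\begin{equation}\label{2.1}
g_{\wt B}(x,x')\le(d+1)\,h_N\,N^{-d}+c\,N^{1-d}.
\end{equation}
\end{lemma}

\begin{proof}
Run the walk in continuous time with jump rate $d+1$, so that its coordinates are independent walks with rate one. Let $p_t$, $\ov p_t$ and $\wt p_t$ be the transition kernels of the rate one walk on $\IZ$, on $\IZ/N\IZ$, and on $\IZ$ with killing outside $(-h_N,h_N)$. With $x=(y,z)$ and $x'=(y',z')$,
\begin{equation}\label{2.2}
g_{\wt B}(x,x')=(d+1)\int_0^\infty k_t\,dt,\quad\mbox{where}\quad k_t=\wt p_t(z,z')\prod_{i=1}^d\ov p_t(y_i'-y_i).
\end{equation}
Put $s=\max(1,\sqrt t)$. We use the standard one-dimensional bounds
\begin{align}
p_t(j)&\le c\,s^{-1}e^{-|j|/s},&&\mbox{for }t>0,\ j\in\IZ,\label{2.3}\\
\ov p_t(j)&\le c\,s^{-1}e^{-|j|/s},&&\mbox{for }t\le N^2,\ |j|\le N/2,\label{2.4}\\
\ov p_t(j)&\le N^{-1}(1+c\,e^{-t/N^2}),&&\mbox{for }t\ge N^2\mbox{ and all }j.\label{2.5}
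\end{align}
For completeness we recall their proofs. For $j\ge0$, shift the contour by $i/s$ in the formula $2\pi p_t(j)=\int_{-\pi}^{\pi}e^{ij\varphi-t(1-\cos\varphi)}d\varphi$. As $t(\cosh(1/s)-1)\le1$, the new integrand has modulus at most $e^{1-j/s-t(1-\cos\varphi)}$, and (\ref{2.3}) follows from $1-\cos\varphi\ge2\varphi^2/\pi^2$. Summing (\ref{2.3}) over $j+N\IZ$ gives (\ref{2.4}), since there $s\le N$. The Fourier expansion on $\IZ/N\IZ$ gives $N\ov p_t(j)\le\sum_{\ell\in\IZ}e^{-8t\ell^2/N^2}$, whence (\ref{2.5}).

Note that $\wt p_t(z,z')\le p_t(z'-z)$. For $t\le N^2$, (\ref{2.3}) and (\ref{2.4}) show that
\[
k_t\le c\,s^{-(d+1)}e^{-N/(10s)}\le c\,N^{-(d+1)}.
\]
For $t\ge N^2$, we have $\wt p_t(z,z')\le c/N$, and the product over $i$ in (\ref{2.2}) is at most $N^{-d}(1+c\,e^{-t/N^2})$. In both cases
\[
k_t\le N^{-d}\,\wt p_t(z,z')+c\,N^{-(d+1)}e^{-t/N^2}.
\]
The integral $\int_0^\infty\wt p_t(z,z')\,dt$ is the Green function of the interval $(-h_N,h_N)$. It is symmetric, and for $z\le z'$ it equals $(h_N+z)(h_N-z')/h_N\le h_N$. Integrating over $t$ gives (\ref{2.1}).
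\end{proof}

Time reversal turns this into the bound we are after.

\begin{proposition}\label{prop2.2} $(N\ge c(\ve))$

\medskip
For all $x\in E\setminus\wt C$ and $a\in A$,
\begin{equation}\label{2.6}
P_x[H_A<D_1,\,X_{H_A}=a]\le\beta_N\,e_A(a),\quad\mbox{where}\quad\beta_N=(d+1)\frac{h_N}{N^d}\Big(1+\frac{c_0}{(\log N)^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
A walk started outside $B$ enters $B$ at height $\pm N$, hence outside $\wt C$, and before visiting $A$. By the strong Markov property at time $R_1$ we may thus assume that $x\in B\setminus\wt C$, so that $D_1=T_{\wt B}$. A path and its reversal have the same probability, and a path from $a$ to $x$ must leave $C$. Therefore
\begin{equation}\label{2.7}
\begin{split}
P_x[H_A<T_{\wt B},\,X_{H_A}=a]&=\sum_{n\ge1}P_a[X_n=x,\ n<\wt H_A,\ n<T_{\wt B}]\\
&\le P_a[T_C<\wt H_A]\ \max_{w\in\partial C}g_{\wt B}(w,x),
\end{split}
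\end{equation}
by the strong Markov property at time $T_C$. For $w\in\partial C$ we have $|w-x|_\infty\ge N/8-1\ge N/10$, so Lemma \ref{lem2.1} bounds the second factor. The first factor is the same on $E$ and on $\IZ^{d+1}$. As $\partial C$ is at distance at least $N/16$ from $A$, (\ref{1.3}) and (\ref{1.4}) give
\begin{equation}\label{2.8}
\begin{split}
e_A(a)&\ge P_a[T_C<\wt H_A]\ \min_{w\in\partial C}P_w^{\IZ^{d+1}}[H_A=\infty]\\
&\ge P_a[T_C<\wt H_A]\,\big(1-c\,N^{-\ve(d-1)}\big).
\end{split}
\end{equation}
The claim follows, since $N/h_N$ and $N^{-\ve(d-1)}$ are at most $(\log N)^{-2}$ for $N\ge c(\ve)$.
\end{proof}

By (\ref{1.4}), the total mass of the right-hand side of (\ref{2.6}) is small:
\begin{equation}\label{2.9}
\beta_N\,\capa(A)\le c\,(\log N)^2N^{-\ve(d-1)}\longrightarrow0,\quad\mbox{as }N\to\infty.
\end{equation}

\section{Domination leg by leg}

We now turn to step b). Define the stopping times
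\begin{equation}\label{3.1}
\sigma=\min\big(D_1,\ H_A+T_{\wt C}\circ\theta_{H_A}\big),\qquad \sigma_0=0,\qquad\sigma_{k+1}=\sigma_k+\sigma\circ\theta_{\sigma_k},
\end{equation}
and call the part of the walk between times $\sigma_{k-1}$ and $\sigma_k$ its $k$-th {\it leg}. If $D_1<H_A$, the first leg misses $A$ and ends outside $\wt B$. Otherwise $H_A<D_1$, and it ends at the first exit from $\wt C$ after time $H_A$. In particular every leg ends outside $\wt C$, so that Proposition \ref{prop2.2} applies to the next one.

\begin{proposition}\label{prop3.1} $(N\ge c(\ve))$

\medskip
Suppose that $u>0$ satisfies
\begin{equation}\label{3.2}
u\,e^{-u\,\capa(A)}\ge\beta_N.
\end{equation}
Then for all $x\in E\setminus\wt C$ and $n\ge1$, $X_{[0,\sigma_n]}\cap A$ under $P_x$ is dominated by $\cI^{nu}\cap A$.
\end{proposition}

\begin{proof}
Write $V_n=X_{[0,\sigma_n]}\cap A$ and let $f$ be increasing. We begin with $n=1$. Subtracting a constant, we may assume that $f(\emptyset)=0$, so that $f\ge0$. The strong Markov property at time $H_A$ and (\ref{2.6}) yield
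\begin{equation}\label{3.3}
\begin{split}
E_x[f(V_1)]&=\sum_{a\in A}P_x[H_A<D_1,\,X_{H_A}=a]\ E_a\big[f(X_{[0,T_{\wt C}]}\cap A)\big]\\
&\le\beta_N\,E^{\IZ^{d+1}}_{e_A}\big[f(X_{[0,\infty)}\cap A)\big].
\end{split}
\end{equation}
On the other hand, keeping only the event that exactly one trajectory with label at most $u$ meets $A$, we find from (\ref{1.5}) that
\begin{equation}\label{3.4}
\IE[f(\cI^u\cap A)]\ge u\,e^{-u\,\capa(A)}\,E^{\IZ^{d+1}}_{e_A}\big[f(X_{[0,\infty)}\cap A)\big].
\end{equation}
In view of (\ref{3.2}), this settles the case $n=1$, for every $x\notin\wt C$.

Assume the claim for $n$, and consider the increasing function $\wt f(S)=\IE[f(S\cup(\cI^u\cap A))]$. We use the strong Markov property at time $\sigma_n$ and the case $n=1$, with starting point $X_{\sigma_n}\notin\wt C$ and function $f(V_n\cup\,\cdot\,)$, then the induction hypothesis, and then (\ref{1.6}):
\[
E_x[f(V_{n+1})]\le E_x[\wt f(V_n)]\le\IE[\wt f(\cI^{nu}\cap A)]=\IE[f(\cI^{(n+1)u}\cap A)].\qedhere
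\]
\end{proof}

\section{Counting the legs and conclusion}

This section contains step c) and the proof of Theorem \ref{theo1.1}. We fix $\delta=\delta(\alpha,v)>0$ and integers $m,n$ by
\begin{equation}\label{4.1}
(1+2\delta)(d+1)\alpha=v,\qquad m=[\delta K]+1,\qquad n=K+m.
\end{equation}
The walk $X-x$ in (\ref{1.8}) may start inside $\wt C$, or even inside $A$, which Proposition \ref{prop3.1} does not allow. For this reason we start a walk at height $N$ and wait until it reaches the required height. The next lemma accounts at once for the legs spent waiting and for those cut short by a visit to $A$.

\begin{lemma}\label{lem4.1} $(N\ge c(\alpha,v,\ve))$

\medskip
Let $z_0\in\IZ$ with $|z_0|\le N$, and $H=H_{\IT\times\{z_0\}}$. Then
\begin{equation}\label{4.2}
P_{q_N}[H+D_K\circ\theta_H>\sigma_n]\le e^{-K}.
\end{equation}
\end{lemma}

\begin{proof}
Call a leg {\it good} if it visits $\IT\times\{z_0\}$ and misses $A$, and {\it bad} otherwise. A good leg contains a passage from $\IT\times\{z_0\}\subseteq B$ to the complement of $\wt B$, which begins no earlier than $H$. During each such passage the walk $X_{H+\cdot}$ completes an excursion in the sense of (\ref{1.1}), with $z=0$. Hence $H+D_K\circ\theta_H\le\sigma_n$ as soon as $K$ of the first $n$ legs are good.

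By the gambler's ruin formula, a walk started in $B$ leaves $\wt B$ before reaching height $z_0$ with probability at most $2N/(h_N-N)$. Apply this at time $R_1$, and sum (\ref{2.6}) over $a$. We find that from any starting point outside $\wt C$, the first leg is bad with probability at most
\[
\rho_N=\frac{2N}{h_N-N}+\beta_N\,\capa(A),
\]
and $\rho_N\to0$ by (\ref{2.9}). By the strong Markov property, $m$ prescribed legs are all bad with probability at most $\rho_N^m$. For large $N$, the probability in (\ref{4.2}) is therefore at most
\[
\binom nm\rho_N^m\le2^K(2\rho_N)^m\le\big(2\,(2\rho_N)^\delta\big)^K\le e^{-K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1.1}]
Let $V=(X_{[0,D^z_K]}-x)\cap A$, and let $z_0$ be the point of $[-N,N]$ closest to $-z$. Under $P$ the walk $X-x$ has law $P_{q_{-z}}$. It does not visit $A$ before entering $B$, and by invariance under the translations of $\IT$ it enters $B$ with distribution $q_{z_0}$. So $V$ has the law of $X_{[0,D_K]}\cap A$ under $P_{q_{z_0}}$.

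Under $P_{q_N}$, with $H$ as in Lemma \ref{lem4.1}, the same invariance shows that $X_H$ has law $q_{z_0}$. Set
\[
V'=X_{[H,\,H+D_K\circ\theta_H]}\cap A,\qquad V''=X_{[0,\sigma_n]}\cap A.
\]
By the strong Markov property and (\ref{4.2}),
\begin{equation}\label{4.3}
\mbox{$V'$ has the same law as $V$, and }\ P_{q_N}[V'\subseteq V'']\ge1-e^{-K}.
\end{equation}

Now take $u=v/n$. As $N\to\infty$, we have $n\beta_N\to(1+\delta)(d+1)\alpha$, so that $u/\beta_N\to(1+2\delta)/(1+\delta)>1$, and $u\,\capa(A)\to0$ by (\ref{2.9}). Thus (\ref{3.2}) holds for $N\ge c(\alpha,v,\ve)$. Since $q_N$ gives no mass to $\wt C$, Proposition \ref{prop3.1} shows that
\begin{equation}\label{4.4}
\mbox{$V''$ is dominated by $\cI^v\cap A$.}
\end{equation}

It remains to assemble the coupling, which only involves conditioning on variables with finitely many values. Sample a pair $(S',S'')$ with the law of $(V',V'')$. By (\ref{4.4}) and (\ref{1.7}), we can then sample, given $S''$, a set $S\supseteq S''$ which has the law of $\cI^v\cap A$. Given these sets, sample $X$ according to $P[\,\cdot\,|\,V=S']$ and $\omega$ according to $\IP[\,\cdot\,|\,\cI^v\cap A=S]$. Then $X$ has law $P$, $\omega$ has law $\IP$, and the inclusion in (\ref{1.8}) holds whenever $S'\subseteq S''$. By (\ref{4.3}) the theorem is proved.
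\end{proof}

\begin{remark}\label{rem4.2}\rm
The error $e^{-K}$ is so small that it can be absorbed in the level: {\it for $N\ge c(\alpha,v,\ve)$, the coupling can be chosen so that the inclusion in {\rm(\ref{1.8})} holds almost surely.}

To see this, let $v'$ be the midpoint of $(d+1)\alpha$ and $v$, and write $\kappa=\capa(A)$, $g_0=g(0,0)$. By (\ref{1.3}) and the symmetry of $g$, a walk on $\IZ^{d+1}$ with initial law $e_A/\kappa$ visits a given site of $A$ with probability $1/(g_0\kappa)$. Hence $\ell=[g_0\kappa\log(2|A|)]+1\le c\,\kappa\log N$ independent such walks cover $A$ with probability at least $\frac12$. By (\ref{1.5}) and (\ref{1.4}), for large $N$,
\[
\eta:=\IP[\cI^{v'}\cap A=\emptyset,\ \cI^v\supseteq A]\ge\frac12\,e^{-v\kappa}\,\frac{((v-v')\kappa)^\ell}{\ell!}\ge e^{-c(\alpha,v)\,\kappa\,(\log N)^2}\ge e^{-K}.
\]
Let ${\cal F}$ be an increasing family of subsets of $A$ with $A\in{\cal F}$ and $\emptyset\notin{\cal F}$. Theorem \ref{theo1.1} at level $v'$ gives
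\[
P[V\in{\cal F}]\le\IP[\cI^{v'}\cap A\in{\cal F}]+\eta\le\IP[\cI^v\cap A\in{\cal F}],
\]
because the two events in the middle term are disjoint and both imply $\cI^v\cap A\in{\cal F}$. Every increasing function is a constant plus a non-negative combination of indicators of such families. So $V$ is dominated by $\cI^v\cap A$, and we conclude with (\ref{1.7}) as above. \hfill$\square$
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beli11}
D.~Belius. Cover times in the discrete cylinder. arXiv:1103.2079, 2011.

\bibitem{CernTeix16}
J.~\v Cern\'y and A.~Teixeira. Random walks on torus and random interlacements: macroscopic coupling and phase transition. {\it Ann. Appl. Probab.}, 26:2883--2914, 2016.

\bibitem{Lawl91}
G.~F. Lawler. {\it Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{Li26}
X.~Li. A short proof of the lower bound for disconnection by simple random walk. arXiv:2612.08989, 2026.

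\bibitem{LiLiuWang24}
X.~Li, Y.~Liu and Y.~Wang. Sharp asymptotics of disconnection time of large cylinders by simple and biased random walks. arXiv:2409.17900, 2024.

\bibitem{Ligg85}
T.~M. Liggett. {\it Interacting Particle Systems}. Springer, 1985.

\bibitem{PopoTeix15}
S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. {\it J. Eur. Math. Soc.}, 17:2545--2593, 2015.

\bibitem{PrevRodrSous23}
A.~Pr\'evost, P.-F. Rodriguez and P.~Sousi. Phase transition for the late points of random walk. arXiv:2309.03192, 2023.

\bibitem{Stra65}
V.~Strassen. The existence of probability measures with given marginals. {\it Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem{Szni09}
A.-S. Sznitman. On the domination of random walk on a discrete cylinder by random interlacements. {\it Electron. J. Probab.}, 14:1670--1704, 2009.

\bibitem{Szni09b}
A.-S. Sznitman. Upper bound on the disconnection time of discrete cylinders and random interlacements. {\it Ann. Probab.}, 37:1715--1746, 2009.

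\bibitem{Szni10}
A.-S. Sznitman. Vacant set of random interlacements and percolation. {\it Ann. of Math.}, 171:2039--2087, 2010.

\bibitem{TeixWind11}
A.~Teixeira and D.~Windisch. On the fragmentation of a torus by random walk. {\it Comm. Pure Appl. Math.}, 64:1599--1646, 2011.

\end{thebibliography}

\end{document}
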